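# Universal asymptotics for forested planar maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count rooted planar maps with prescribed vertex degrees, each map $M$ being weighted by its spanning forest polynomial $T_M(u+1,1)$, with $u\ge-1$. Bousquet-Mélou and Courtiel found a subexponential factor $n^{-3}(\ln n)^{-2}$ for 4-valent maps when $u<0$, and Courtiel extended this to certain Eulerian classes. We prove it for degree weights of any parity and any period, under a single mild condition that always holds for bounded degrees. The size may be the number of edges, faces or vertices. In the same generality we obtain the factors $n^{-3}$ at $u=0$ and $n^{-5/2}$ for $u>0$. This settles the cubic case and covers unrestricted planar maps.

## 1. Introduction

All maps are planar and rooted, and have at least one edge. If $T_M$ is the Tutte polynomial of a map $M$, then $T_M(u+1,1)$ counts the spanning forests of $M$ with a weight $u$ per non-root component. It has non-negative coefficients in $\mu=u+1$, so the natural range of the parameter is $u\ge-1$.

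Fix weights $d_k\ge0$ for $k\ge1$, with $d_k>0$ for some $k\ge3$. Set
$$W(M)=T_M(u+1,1)\prod_{v\text{ vertex of }M}d_{\deg v},\qquad D(x)=\sum_{k\ge1}d_kx^{k-1}.$$
We make the following assumption.

**(H)** The radius of convergence $\delta\in(0,\infty]$ of $D$ is non-zero, and $D'(x)\to\infty$ as $x\to\delta^-$.

It holds for all finitely supported weights. It also holds whenever $d_k\in\{0,1\}$, that is, for any set of allowed degrees.

### 1.1. Presentation of the theorem

**Theorem 1.1.** *Assume (H) and fix $u\ge-1$. Let $f_n(u)$ be the sum of $W(M)$ over one of the following families:*

- *maps with $n$ edges;*
- *maps with $n$ faces, provided $d_1=d_2=0$;*
- *maps with $n$ vertices, provided $\delta>2$.*

*Up to finitely many exceptions, the integers $n$ with $f_n(u)\neq0$ form an infinite arithmetic progression. There are constants $c_u,\rho_u>0$ such that, along this progression,*
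$$f_n(u)\sim\begin{cases}c_u\,\rho_u^{-n}\,n^{-3}(\ln n)^{-2}&\text{if }-1\le u<0,\\ c_u\,\rho_u^{-n}\,n^{-3}&\text{if }u=0,\\ c_u\,\rho_u^{-n}\,n^{-5/2}&\text{if }u>0.\end{cases}$$
*When counting by faces, (H) can be weakened to $\delta>0$ and $D'(\delta^-)>1$.*

The provisos in the last two families ensure that the sums are finite. Some condition on $D$ is necessary (Section 9).

**Corollary 1.2.** *For cubic maps counted by faces and $-1\le u<0$,*
$$f_n(u)\sim\frac{3\sqrt2\sqrt{\pi^2(1-u^2)+8u^2}-4u}{2u^2}\;\frac{\rho_u^{\,2-n}}{n^3(\ln n)^2},$$
*where $\rho_u$ is the radius computed in [6, Thm. 9.1.1]. In particular, $f_n(-1)\sim 8\,(384/\pi^2)^{n-2}\,n^{-3}(\ln n)^{-2}$.*

### 1.2. Earlier work

The case $u=0$ goes back to Mullin [8]. The three regimes were discovered by Bousquet-Mélou and Courtiel [2] for 4-valent maps. Courtiel's thesis [6], whose asymptotic results are by number of faces, goes further in three directions.

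- For aperiodic weights on even degrees at least 4, with $D$ divergent at $\delta$, it proves the estimates for $u\ge0$. For $u<0$, it needs the additional hypothesis that two auxiliary series continue analytically to a large slit disc (Theorems 7.1.2 and 7.1.4).
- It proves all three estimates for regular maps of even degree (Chapter 8).
- For cubic maps, it proves the estimates for $u\ge0$. For $u<0$, it determines the singular behaviour along the real axis only (Theorem 9.1.1).

In the cubic case with $u<0$, this gives the asymptotics only for Cesàro means of the coefficients [2]. Bondesan, Caracciolo and Sportiello [1], following [5], studied regular maps by matrix integrals. They recover these behaviours, but do not claim full rigour. I know of no earlier proof of the estimate for $u<0$ in a class with odd degrees, or for unrestricted maps. The exponents for $u\ge0$ are the expected ones, and the main content of Theorem 1.1 is the range $u<0$.

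The obstacle for $u<0$ is to exclude unwanted singularities on the circle of convergence. The unknowns of the functional system have coefficients of both signs, and they leave the domain where the series defining the system converge. We introduce a new unknown and prove, by an Abel-type inversion, that its coefficients are non-negative. The triangle inequality then confines it to a polydisc on which the system is under control.

### 1.3. Organization

Section 2 rewrites the equations of [6], and Section 3 proves the positivity property. Section 4 locates the dominant singularities. Their nature is determined in Sections 5 and 6, and Section 7 concludes the proof. Section 8 works out two examples. Section 9 contains final comments, including a counterexample to the closing conjecture of [6].

## 2. Equations for forested maps

We write $A\succeq B$ if the series $A-B$ has non-negative coefficients. Subscripts that are variables denote partial derivatives. Let $\mathcal K=\{k:d_k>0\}$. The weights are *Eulerian* if all elements of $\mathcal K$ are even. Since $T_M(0,1)=0$ when $M$ has an isthmus, **we may and do take $d_1=0$ when $u=-1$.**

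### 2.1. The known system

Let $\mathrm f(M)$ and $\mathrm v(M)$ be the numbers of faces and vertices, and set
$$F(z,s)=\sum_MW(M)\,z^{\mathrm f(M)}s^{\mathrm v(M)}\succeq0 .$$
We use three functions of $x$, whose dependence on $s$ is left implicit:
$$Y(x)=x-sD(x),\qquad U(x)=x-\mu sD(x),\qquad g(x)=sxD(x).$$
Let $X(y)\succeq0$ be the series in $y$ and $s$ defined by $X=y+sD(X)$. Then
$$Y(X(y))=y,\qquad U(X(y))=\mu y-uX(y).\tag{1}$$

By decomposition at the root vertex, $T_k=[y^{k-1}](X-y)$ counts plane trees with $k$ legs rooted at a leg, and $T^c_k=[y^k]g(X)$ counts those rooted at a corner. Put
$$\phi_1(R,S)=\sum_{i\ge1,\,j\ge0}T_{2i+j}\binom{2i+j-1}{i-1,i,j}R^iS^j,\qquad \phi_2(R,S)=\sum_{i,j\ge0}T_{2i+j+1}\binom{2i+j}{i,i,j}R^iS^j .$$
Our only combinatorial input is the next statement, whose first part relies on the work of Bouttier and Guitter [3].

**Theorem 2.1** ([6, Thm. 3.2.2 and Cor. 5.2.4]). *Let $R,S$ be the series in $z,s$ defined by*
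$$R=z+u\,\phi_1(R,S),\qquad S=u\,\phi_2(R,S).\tag{2}$$
*Then*
$$F_z=\sum_{i,j\ge0}T^c_{2i+j}\binom{2i+j}{i,i,j}R^iS^j .$$
*Moreover, $(R-z)/u\succeq0$ and $S/u\succeq0$ for all non-zero $u\ge-1$.*

We have set the edge variable of [6] to 1 and replaced $d_k$ by $sd_k$. The term $T_0^c$ accounts for plane trees equipped with their spanning tree.

The series $R$ is divisible by $z$. Write $z=w^2$, and define the following series in $w$ and $s$:
$$r=w\sqrt{R/z},\qquad b=S+2r,\qquad a=S-2r,\qquad p=X(b),\qquad q=X(a).$$
Thus $a(w,s)=b(-w,s)$ and $q(w,s)=p(-w,s)$. In the Eulerian case, $S=0$, $a=-b$ and $q=-p$.

**Lemma 2.2.** *These series, and $F_z$, converge near $\{|w|\le w_1\}\times\{s=0\}$ for every $w_1<\delta/2$. If $d_1=d_2=0$, they also converge near $\{w=0\}\times\{|s|\le1\}$.*

*Proof.* On these sets, $sD(y)=sD'(y)=0$ for $|y|\le2|w|$. Apply the implicit function theorem first to $X=y+sD(X)$ at $X=y$. Then apply it to (2) at $(R,S)=(z,0)$, where the Jacobian matrix is unipotent. Finally, $R/z=1$ on these sets, so $r$ is holomorphic near them. ∎

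### 2.2. A change of unknowns

Consider the open set
$$\mathcal U=\{(p,q,s)\in\mathbb C^3:\ |p|,|q|<\delta,\ \operatorname{Re}Y'>0\text{ on the segment }[q,p]\}.$$
It is connected, since it is stable under $s\mapsto\lambda s$ for $0\le\lambda\le1$. Let $Y[p,x]$ denote the mean of $Y'$ on the segment $[x,p]$. For $h$ holomorphic in $|x|<\delta$, possibly depending holomorphically on $s$, the formula
$$\langle h\rangle=\frac1\pi\int_0^\pi\frac{h(x)\,Y'(x)}{\sqrt{Y[p,x]}\sqrt{Y[q,x]}}\,d\theta,\qquad x=\frac{p+q}2+\frac{p-q}2\cos\theta,$$
defines a holomorphic function on $\mathcal U$, symmetric in $p$ and $q$. On $\mathcal U$ we write $b=Y(p)$, $a=Y(q)$, and
$$h_+=\frac{\partial_p\langle h\rangle}{Y'(p)},\qquad h_-=\frac{\partial_q\langle h\rangle}{Y'(q)}.$$
These are the derivatives of $\langle h\rangle$ with respect to $b$ and $a$.

At real points with $q<p$, put $H=h\circ Y^{-1}$. The substitution $y=Y(x)$ gives
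$$\langle h\rangle=\frac1\pi\int_a^b\frac{H(y)\,dy}{\sqrt{(b-y)(y-a)}}=\frac1\pi\int_0^\pi H(y_\theta)\,d\theta,\qquad h_\pm=\frac1\pi\int_0^\pi H'(y_\theta)\,\frac{1\pm\cos\theta}2\,d\theta,\tag{3}$$
where $y_\theta=\frac{a+b}2+\frac{b-a}2\cos\theta$. The derivative of $H(y_\theta)\sin\theta$ has integral zero over $[0,\pi]$, which yields
$$(Yh)_+=b\,h_++\tfrac12\langle h\rangle,\qquad (Yh)_-=a\,h_-+\tfrac12\langle h\rangle.\tag{4}$$
These identities extend analytically to all of $\mathcal U$.

Expanding the powers of $y_\theta=S+2r\cos\theta$ shows that $\phi_2$ is the mean of $X(y_\theta)-y_\theta$, and that $\phi_1$ is the mean of $r\cos\theta\,(X(y_\theta)-y_\theta)$. By (1), Theorem 2.1 therefore says that, near the origin, the series $p,q$ satisfy
$$\langle U\rangle=0,\qquad\langle YU\rangle=2z,\qquad F_z=\langle g\rangle.\tag{5}$$
By (4), the Jacobian of the first two equations with respect to $(p,q)$, at a solution, is
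$$Y'(p)\,Y'(q)\,(a-b)\,U_+U_-.\tag{6}$$
Differentiating these equations with respect to $z$ gives
$$(b-a)\,U_+\,b_z=2,\qquad (b-a)\,U_-\,a_z=-2.\tag{7}$$

**Remark.** In the variables $a,b$, the first two equations of (5) are the classical endpoint conditions of a one-cut matrix model [4]. For regular maps, the substitution $y=Y(x)$ appears in [1, 5].

## 3. A positivity property

**Proposition 3.1.** *For every $u\ge-1$, we have $b=2w+uP$ for some series $P\succeq0$ divisible by $s$. Moreover,*
$$p\succeq2w+\mu d_1s .$$

*Proof.* The coefficient of $w^0s^1$ in $p=b+sD(p)$ is $ud_1+d_1=\mu d_1$. For the second claim it is thus enough to prove $p\succeq2w$.

If $u\ge0$, then $S\succeq0$ and $r=w(1-u\phi_1/R)^{-1/2}\succeq w$. Both claims follow.

Now let $u<0$. The first claim follows from Theorem 2.1, because $1-\sqrt{1-x}\succeq0$. We prove the second in two steps.

**1. An inversion formula.** Fix small $z,s>0$. Put $y=b(\sqrt z,s)$ and $H=U\circ X$. For $0<z'<z$, evaluate $a$, $b$ and all averages at $(z',s)$. Then $a<b<y$. Set
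$$\Pi=(y-a)(y-b),\qquad N=\Big\langle\frac{U-H(y)}{Y-y}\Big\rangle .$$
By (4), $U_+=(b-y)N_b+N/2$ and $U_-=(a-y)N_a+N/2$. Together with (7), this gives
$$\frac{d}{dz'}\big(N\sqrt\Pi\big)=-\sqrt\Pi\left(\frac{U_+b_z}{y-b}+\frac{U_-a_z}{y-a}\right)=-\frac2{\sqrt\Pi}.$$
(This is a form of the classical formula for the derivative of a one-cut resolvent.)

At $z'=z$ we have $\Pi=0$. At $z'=0$ we have $a=b$ and $H(a)=\langle U\rangle=0$, so that $N\sqrt\Pi=H(y)$. Hence $H(y)=2\int_0^z\Pi^{-1/2}\,dz'$. With $z'=\lambda^2w^2$, this reads
$$U(p)=4w\int_0^1\frac{\lambda\,d\lambda}{\sqrt{1-\lambda^2}\,\sqrt{E_\lambda E_{-\lambda}}},\qquad E_\lambda=\frac{b(w,s)-b(\lambda w,s)}{(1-\lambda)\,w}.\tag{8}$$
Near the origin, $E_\lambda$ is holomorphic and close to 2, uniformly for $\lambda\in[-1,1]$. So (8) is an identity of power series in $w,s$, and it can be expanded under the integral sign.

**2. Signs.** Write $P=\sum_nP_n(s)w^n$. Then
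$$E_\lambda=2-|u|\sum_{n\ge1}P_n(s)\,w^{n-1}\,(1+\lambda+\dots+\lambda^{n-1}).$$
The geometric sums are non-negative for all $\lambda\in[-1,1]$. Therefore $E_{\pm\lambda}^{-1/2}\succeq2^{-1/2}$, and (8) gives $U(p)\succeq2w$. Finally, $b\preceq2w$ and $\mu\ge0$, so by (1),
$$|u|\,p=U(p)-\mu b\succeq2w-2\mu w=2|u|\,w.\qquad∎$$

Criticality will be detected by the series
$$Q(w,s)=\begin{cases}sD'(p)&\text{if }u\le0,\\[2pt] \dfrac u\pi\displaystyle\int_0^\pi\big(X'(S+2r\cos\theta)-1\big)(1+\cos\theta)\,d\theta&\text{if }u>0.\end{cases}$$
In both cases $Q\succeq0$. When $u>0$, equations (1) and (3) give
$$U_\pm=\frac{1-Q(\pm w,s)}2,\qquad Q\preceq2u\,(X'(b)-1)=\frac{2u\,sD'(p)}{1-sD'(p)}.\tag{9}$$

We record some monomials that occur in $Q$:
$$sw^{k-2}\quad(k\in\mathcal K,\ k\ge2),\qquad\text{and, if }1\in\mathcal K,\qquad s^2w^{k-3}\quad(k\in\mathcal K,\ k\ge3).\tag{10}$$
For $u\le0$ this follows from Proposition 3.1. For $u>0$ it follows from $r\succeq w$ and $S\succeq ud_1s$.

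## 4. The dominant singularities

Let $(\alpha,\beta)$ be $(1,1)$, $(1,0)$ or $(0,1)$, according as we count by edges, faces or vertices. Set $|M|=\alpha(\mathrm f(M)-2)+\beta\,\mathrm v(M)$. This is the chosen size, shifted by 2 in the case of faces. We study the series of maps with a marked face,
$$G(t)=t^{-\alpha}F_z(t^\alpha,t^\beta)=\sum_M\mathrm f(M)\,W(M)\,t^{|M|}.$$

Call $t>0$ *subcritical* if $p$ and $Q$ converge at $(w,s)=(t^{\alpha/2},t^\beta)$ and satisfy there
$$p<\delta,\qquad sD'(p)<1,\qquad Q<1.$$
By Lemma 2.2 and (9), small values of $t$ are subcritical. Since $p\ge2w$, large values are not. Let $t_c\in(0,\infty)$ be the supremum of the subcritical values. Put $w_c=t_c^{\alpha/2}$, $z_c=w_c^2$, $s_c=t_c^\beta$ and
$$\mathbb P=\{|w|\le w_c,\ |s|\le s_c\}.$$
We write $p_c,q_c,a_c,b_c$ for the values at $(w_c,s_c)$.

**Proposition 4.1.**

1. *The series $p$, $b$, $Q$ and $F_z$ converge absolutely on $\mathbb P$. We have $p_c<\delta$, $a_c<b_c$ and $Q(w_c,s_c)=1$. If $u>0$, then $s_cD'(p_c)<1$.*
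2. *If the weights are not Eulerian, then $Q(-w_c,s_c)<1$.*
3. *There is an integer $m\ge1$ such that $G$ is a series in $t^m$, and $G$ is analytic at every $t$ with $|t|\le t_c$ and $t^m\ne t_c^m$.*

*Proof.* **1. Convergence.** By monotone convergence, $Q(w_c,s_c)\le1$ and $s_cD'(p_c^-)\le1$. Hence $p_c<\delta$ by (H). This is our only use of (H), and $D'(\delta^-)>1$ suffices when $s_c=1$. Thus $p$, $Q$ and $b=p-sD(p)$ converge absolutely on $\mathbb P$. We have $|q_c|\le p_c$ and $p_c-q_c\ge4w_c$. Since $Y$ increases on $[-p_c,p_c]$, we get $a_c<b_c$.

Call a point $(w,s)\in\mathbb P$ *regular* if $Q(w,s)\ne1$ and $Q(-w,s)\ne1$. Interior points are regular.

**2. If $u>0$, then $s_cD'(p_c)<1$.** Suppose not. Then, at $s=s_c$, the derivative $(Y^{-1})'(y)$ grows like a positive multiple of $(b_c-y)^{-1/2}$ as $y\to b_c^-$. By (1), $(U\circ Y^{-1})'=\mu-u\,(Y^{-1})'$. Hence (3) and Fatou's lemma give $U_+\to-\infty$ as $t\to t_c^-$. But (9) gives $U_+>0$ for subcritical $t$, a contradiction.

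**3. At regular points, $(p,q,s)\in\mathcal U$.** By Proposition 3.1, $|p|,|q|\le p_c$. For $x\in[q,p]$ we thus have
$$|sD'(x)|\le s_cD'(|x|)\le1.$$
The last inequality is strict unless $u\le0$ and $|x|=p_c$. In that case $x\in\{p,q\}$, by strict convexity of the disc, so that $sD'(x)=Q(\pm w,s)\ne1$. In all cases $\operatorname{Re}Y'(x)>0$.

It follows that (5) and (7) hold in the interior of $\mathbb P$. At positive interior points, $F_z=\langle g\rangle\le s_cp_cD(p_c)$, so $F_z$ converges on $\mathbb P$. By continuity, (5) holds at all regular points, and so does the first identity of (9) when $u>0$.

**4. The Jacobian (6) is non-zero at regular points with $w\ne0$.** If $p=q$, then $2z=\langle YU\rangle=Y(p)\langle U\rangle=0$, which is excluded. Hence $b-a=(p-q)\,Y[p,q]\ne0$. It remains to check that $U_\pm\neq0$. For $u>0$, this is (9).

For $u\le0$, we adapt an argument applied to $R$ in [6, §7.5]. By (7),
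$$(b-a)\,U_+\,b_w=4w .$$
At positive interior points, $b>a$, and $U_+>0$ by (1) and (3). Thus $b_w=2-|u|P_w>0$ at these points. Since $P\succeq0$, it follows that $|b_w|\le4$ throughout the interior. So $|(b-a)U_+|\ge|w|$ there, and by continuity at every regular point. Replacing $w$ by $-w$ deals with $U_-$.

Now put $(w,s)=(\tau^\alpha,\tau^{2\beta})$. The functions $p,q$ are continuous on the disc $|\tau|^2\le t_c$. By the implicit function theorem, they extend analytically across every boundary point at which $(w,s)$ is regular. The same is then true of $F_z=\langle g\rangle$.

**5. We have $Q(w_c,s_c)=1$.** Otherwise $(w_c,s_c)$ is regular. By Step 4 and Pringsheim's theorem, $p(\tau^\alpha,\tau^{2\beta})$ then converges beyond $\sqrt{t_c}$. So does $Q$, by its definition or by (9). The three strict inequalities defining subcriticality persist beyond $t_c$, which is a contradiction.

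**6. Periodicity.** Suppose that $Q(\omega w_c,\sigma s_c)=1$ with $|\omega|=|\sigma|=1$. Since $Q\succeq0$ and $Q(w_c,s_c)=1$, every monomial of $Q$ takes the value 1 at $(\omega,\sigma)$. By (10),
$$\sigma\,\omega^{k-2}=1\qquad\text{for all }k\in\mathcal K.$$
The case $(\omega,\sigma)=(-1,1)$ proves assertion 2.

Let $\Gamma$ be the group of all $\zeta\in\mathbb C^*$ for which there exists $\omega$ with $\omega^2=\zeta^\alpha$ and $\zeta^\beta\omega^{k-2}=1$ for all $k\in\mathcal K$. It is finite, because $\zeta^{2\beta+\alpha(k-2)}=1$ for some fixed $k\ge3$. Let $m$ be its order. By Step 4, the singularities of $G$ on the circle $|t|=t_c$ lie in $t_c\Gamma$. Finally, if $\zeta\in\Gamma$ and $W(M)\ne0$, Euler's relation gives
$$\zeta^{|M|}=\prod_v\zeta^\beta\omega^{\deg v-2}=1.$$
So $G$ is a series in $t^m$. ∎

We now describe the singularity. Call a real point $(z,s)\neq(z_c,s_c)$ *admissible* if it is close to $(z_c,s_c)$ and satisfies $z\le z_c$ and $s\le s_c$. We then take $w=\sqrt z>0$. By (10), $|Q(\pm w,s)|<1$ at admissible points, so (5) holds there. Define
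$$\varphi(\eta)=\begin{cases}\eta^{-1}(\ln\eta)^{-2}&\text{if }u<0,\\ \eta^{-1}&\text{if }u=0,\\ \eta^{-3/2}&\text{if }u>0.\end{cases}$$

**Proposition 4.2.** *There exist a real-analytic function $\rho(s)$ near $s_c$, with $\rho(s_c)=z_c$, and a bounded holomorphic function $\Theta(\eta,s)$, defined for complex $s$ near $s_c$ and small $\eta\neq0$ with $|\arg\eta|<3\pi/4$, with the following properties.*

1. *At admissible points, $z<\rho(s)$ and $F_z(z,s)=\Theta(\rho(s)-z,\,s)$.*
2. *We have $\Theta_\eta=O(|\eta|^{-1/2})$. For some $C>0$, we have $\Theta_{\eta\eta}\sim C\varphi(\eta)$ as $(\eta,s)\to(0,s_c)$.*

The proof occupies the next two sections, which both use the following reduction. In the Eulerian case, $a=-b$, $U_-=U_+$ and $g_-=-g_+$. Otherwise, wherever $U_-\neq0$, the equation $\langle U\rangle=0$ defines $a$ locally as a function of $(b,s)$, with $a_b=-U_+/U_-$. In both cases the second equation of (5) becomes $z=Z(b,s)$, and (4) gives
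$$Z_b=\tfrac12(b-a)\,U_+.\tag{11}$$

## 5. When $u>0$

By Proposition 4.1, the averages are analytic in $(a,b,s)$ near $(a_c,b_c,s_c)$. At that point $U_+=0$, and $U_->0$ in the non-Eulerian case. The reduction therefore applies there. With $S=(a+b)/2$ and $r=(b-a)/4$, the pair $(S_b,r_b)$ at the critical point is $(0,\frac12)$ in the Eulerian case and $(\frac12,\frac14)$ otherwise.

Take $x$ slightly above $p_c$, and then $s$ slightly above $s_c$, so that $y=Y(x)>b_c$ and $Y'(x)>0$. The iteration $X\mapsto y+sD(X)$ started at 0 stays below $x$, so the series $X$ converges at $(y,s)$. Hence, near the critical point, $1-2U_+$ and $\langle g\rangle$ are given by convergent series in $(S,r,s)$ with non-negative coefficients. For $k\in\mathcal K$ with $k\ge3$, these series contain $sr^{k-2}$ and $s^2r^{2k-2}$ respectively. At the critical point, we conclude that
$$Z_b=0,\qquad Z_{bb}<0,\qquad \frac{d}{db}\langle g\rangle>0 .$$

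Let $b^*(s)$ be the zero of $Z_b$ near $b_c$, and put $\rho(s)=Z(b^*(s),s)$. Then $\eta=\rho(s)-Z(b,s)$ is the product of $(b^*(s)-b)^2$ and a positive analytic function. At admissible points $Z_b>0$, so $b<b^*(s)$. Thus $b$ is an analytic function of $(\sqrt\eta,s)$ in which $\sqrt\eta$ has a negative coefficient. The same holds for $F_z=\langle g\rangle$. This proves Proposition 4.2 for $u>0$. ∎

## 6. When $u\le0$

Now $Y'(p_c)=0$ and $Y''(p_c)<0$ at $s=s_c$. Let $x^*(s)$ be the zero of $Y'$ near $p_c$, and let $y^*(s)=Y(x^*(s))$. Set
$$\varepsilon=y^*(s)-b,\qquad L=-\ln\varepsilon,\qquad \ell=\varepsilon L,\qquad \kappa=\frac1{\pi\sqrt{2s_cD''(p_c)\,(b_c-a_c)}} .$$
At admissible points, $\varepsilon$ is small and positive. Let $\nu=2$ in the Eulerian case, and $\nu=1$ otherwise.

### 6.1. Expansion of the averages

**Lemma 6.1.** *Let $h\in\{U,YU,g\}$. In the Eulerian case, assume $h\ne U$ and impose $a=-b$. For real $(a,\varepsilon,s)$ near $(a_c,0,s_c)$ with $\varepsilon>0$,*
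$$\langle h\rangle=A^h+\ell\,B^h,$$
*where $A^h$ and $B^h$ are analytic at $(a_c,0,s_c)$. At that point, $B^h=-\nu\kappa\,h'(p_c)$.*

*Proof.* Assume first that the weights are not Eulerian. By Proposition 4.1, $Y'>0$ on $[q_c,p_c)$. Fix a small $\sigma_0>0$, and take $\varepsilon$ much smaller. The contribution of $[a,b-\sigma_0]$ to the first integral of (3) is analytic in $(a,\varepsilon,s)$.

On the remaining interval, put $y=b-\sigma$. Inverting $Y$ at its non-degenerate critical point gives
$$H(y)=h_0+h_1\sqrt{\sigma+\varepsilon},$$
where $h_0,h_1$ are analytic in $(\sigma+\varepsilon,s)$ and $h_1(0,s_c)=-h'(p_c)\sqrt{2/(s_cD''(p_c))}$. The contribution of $h_0$ is analytic. That of $h_1$ is
$$I=\int_0^{\sigma_0}\frac{J(\sigma)\,d\sigma}{\sqrt{\sigma(\sigma+\varepsilon)}},\qquad J(\sigma)=\frac{(\sigma+\varepsilon)\,h_1}{\pi\sqrt{b-a-\sigma}},$$
and $J$ is holomorphic for $|\sigma|<3\sigma_0$.

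Substitute $\sigma=(\zeta-\varepsilon)^2/(4\zeta)$. Then $I=\int_\varepsilon^{\zeta_1}J\,d\zeta/\zeta$, where $\zeta_1=(\sqrt{\sigma_0}+\sqrt{\sigma_0+\varepsilon})^2$ is close to $4\sigma_0$. As a function of $\zeta$, $J$ is holomorphic on the annulus $\varepsilon^2/(6\sigma_0)\le|\zeta|\le6\sigma_0$ and invariant under $\zeta\mapsto\varepsilon^2/\zeta$. Hence
$$J=J_0+\sum_{n\ge1}J_n\big(\zeta^n+(\varepsilon^2/\zeta)^n\big),$$
$$I=J_0\ln\frac{\zeta_1}\varepsilon+\sum_{n\ge1}\frac{J_n}n\big(\zeta_1^n-(\varepsilon^2/\zeta_1)^n\big).$$
By Cauchy's formula on $|\zeta|=6\sigma_0$, the $J_n$ are analytic in $(a,\varepsilon,s)$ and uniformly $O((6\sigma_0)^{-n})$. So $I-J_0L$ is analytic.

The coefficient $J_0$ is also the mean of $J$ on $|\zeta|=\varepsilon$, where $\sigma+\varepsilon$ has mean $\varepsilon/2$. Therefore
$$J_0=\frac{\varepsilon\,h_1(0,s)}{2\pi\sqrt{b-a}}+O(\varepsilon^2),$$
and we take $B^h=J_0/\varepsilon$.

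In the Eulerian case $H$ is even. We integrate over $[0,b]$ and double the result. ∎

### 6.2. The case $u=0$

Here $b=-a=2\sqrt z$. Put $\rho(s)=y^*(s)^2/4$. Then $\varepsilon$ is the product of $\eta=\rho(s)-z$ and a positive analytic function. We have $F_z=A^g-B^g\,\varepsilon\ln\varepsilon$, and $B^g<0$ because $g'(p_c)>0$. Proposition 4.2 follows. ∎

### 6.3. The case $u<0$

**1. Reduction to one equation.** We treat $\varepsilon$ and $\ell$ as independent variables, so that the system (5) becomes analytic at the critical point. Note that $U'(p_c)=|u|$ and $(YU)'(p_c)=b_c|u|$.

Suppose that the weights are not Eulerian. At admissible points $0<Y'\le2$ on $[q,p]$. Hence $U'/Y'=\mu+|u|/Y'\ge\frac12$, and $U_-\ge\frac14$ by (3). Passing to the limit here and in (4), we obtain at the critical point
$$A^U_a>0,\qquad A_a^{YU}=a_c\,A_a^U .$$
We solve $A^U+\ell B^U=0$ for $a$ and substitute in the second equation of (5). This gives $z=\tilde Z(\varepsilon,\ell,s)$ with $\tilde Z$ analytic, and $\tilde Z_\ell=\frac12(B^{YU}-a_cB^U)$ at the critical point.

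In the Eulerian case we get such an equation directly, with $\tilde Z_\ell=\frac12B^{YU}$. In both cases, at the critical point,
$$\tilde Z_\ell=-\tfrac12\kappa|u|(b_c-a_c)=-\frac1\gamma,\qquad\text{where}\quad\gamma=\frac{2\pi}{|u|}\sqrt{\frac{2s_cD''(p_c)}{b_c-a_c}} .\tag{12}$$

Put $\rho(s)=\tilde Z(0,0,s)$ and $\eta=\rho(s)-z$, and solve for $\ell$. At admissible points we obtain
$$\varepsilon L=\Lambda(\varepsilon,\eta,s)=\eta\,\Lambda_1(\eta,s)+\varepsilon\,\Lambda_2(\varepsilon,\eta,s),\qquad F_z=\Psi(\varepsilon,\eta,s).\tag{13}$$
Here $\Lambda_1,\Lambda_2,\Psi$ are analytic at the critical point, and $\Lambda_1(0,s_c)=\gamma$. In particular, $\eta>0$ at admissible points.

**2. The derivative $\Psi_\varepsilon(0,0,s_c)$ is positive.** Fix $s=s_c$. Put $c_0=g'(p_c)/|u|$ and $h=c_0U-g$, so that $h'(p_c)=0$. For $-p_c<x<p_c$ we have $U'(x)\ge|u|$ and $|g'(x)|<g'(p_c)$. Hence $h'>0$ on this interval.

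As $z\to z_c^-$, the integrand of $h_+$ in (3) remains bounded. Indeed, $h'/Y'$ has a removable singularity at $p_c$. In the Eulerian case it is $O((y+b_c)^{-1/2})$ at the other end, which is compensated by the factor $(1+\cos\theta)/2=(y-a)/(b-a)$. By dominated convergence,
$$K:=\lim_{z\to z_c^-}h_+\quad\text{exists and lies in }(0,\infty).\tag{14}$$

Use $b$ as a parameter along the solution. Since $g_+=c_0U_+-h_+$, equation (11) gives
$$\frac{dF_z}{db}=g_++g_-a_b=-\nu h_++\Xi\,Z_b .$$
Here $\Xi=4c_0/(b-a)$ in the Eulerian case, and $\Xi=2(c_0-g_-/U_-)/(b-a)$ otherwise. On the other hand, (13) gives
$$\frac{dF_z}{db}=-\Psi_\varepsilon-\Psi_\eta\,Z_b .$$
By Lemma 6.1, $\Xi$ and $\Psi_\eta$ are analytic functions of $(\varepsilon,\ell)$, so each equals a constant plus $O(\ell)$. Moreover, $Z_b\sim L/\gamma\to\infty$, while $\ell L\to0$. Comparing the two expressions, the two constants must be opposite, and then
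$$\Psi_\varepsilon(0,0,s_c)=\nu K>0 .$$

**3. Complex inversion.** We need a version with a parameter of the log-inversion theorem [6, Thm. 6.2.1]. Rewrite the first equation of (13) as
$$L=-\ln\big(\eta\Lambda_1(\eta,s)\big)+\ln\big(L-\Lambda_2(e^{-L},\eta,s)\big).$$
Consider the half-strip $\{\operatorname{Re}L\ge L_0,\ |\operatorname{Im}L|\le\pi\}$, with $L_0$ large. On it, the second logarithm has positive real part, and both its imaginary part and its derivative in $L$ are $O(1/L_0)$.

Let $s$ be near $s_c$, and let $\eta$ be small with $|\arg\eta|<3\pi/4$. Then the right-hand side is a contraction of the half-strip into itself. Its unique fixed point is holomorphic in $(\eta,s)$ and satisfies $L\sim-\ln\eta$. By uniqueness, it agrees with the actual value of $L$ at admissible points.

Put $\varepsilon=e^{-L}$ and $\Theta=\Psi(\varepsilon,\eta,s)$. Differentiating (13) twice gives
$$(L-1-\Lambda_\varepsilon)\,\varepsilon_\eta=\Lambda_\eta,\qquad (L-1-\Lambda_\varepsilon)\,\varepsilon_{\eta\eta}=\frac{\varepsilon_\eta^2}{\varepsilon}+O(1).$$
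As $(\eta,s)\to(0,s_c)$, we have $\varepsilon L\sim\gamma\eta$. It follows that $\varepsilon_\eta\sim\gamma/L$ and $\varepsilon_{\eta\eta}\sim\gamma/(\eta L^2)$. Hence $\Theta_\eta=O(1)$ and
$$\Theta_{\eta\eta}=\Psi_\varepsilon\,\varepsilon_{\eta\eta}+O(1)\sim\frac{\nu K\gamma}{\eta\,(\ln\eta)^2}.\tag{15}$$
This completes the proof of Proposition 4.2. ∎

## 7. Asymptotic behaviour of the coefficients

*Proof of Theorem 1.1.* **1. We have $\rho'(s_c)<0$.** Since $2w_c\le p_c<\delta$, Lemma 2.2 shows that $F_z$ converges at some point $(z_1,s_1)$ with $z_1>z_c$ and $0<s_1<s_c$. It also converges at $(z_c,s_c)$. By Hölder's inequality, there is $\vartheta>0$ such that
$$F_z\text{ converges at }\big(z_c(s_c/s)^\vartheta,\ s\big)\qquad\text{for }s_1\le s\le s_c.\tag{16}$$
Fix $s<s_c$ close to $s_c$. By Proposition 4.2, $F_z(\cdot,s)$ continues along the real axis up to $\rho(s)$, where its second derivative tends to infinity. Thus $\rho(s)\ge z_c(s_c/s)^\vartheta$, which proves the claim.

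**2. Transfer.** The function $\eta(t)=\rho(t^\beta)-t^\alpha$ vanishes at $t_c$, and $\eta'(t_c)<0$ by Step 1. The formula $G(t)=t^{-\alpha}\Theta(\eta(t),t^\beta)$ continues $G$ to the sector $|\arg(t_c-t)|<2\pi/3$ near $t_c$. By Cauchy's estimates in $s$, the derivatives $\Theta_s$, $\Theta_{ss}$ and $\Theta_{\eta s}$ are $O(|\eta|^{-1/2})$. In this sector, therefore,
$$G''(t)\sim C'\,\varphi(1-t/t_c)\qquad\text{for some }C'>0.$$
By Proposition 4.1, the dominant singularities of $G$ are exactly the $m$ rotations of $t_c$, and $G$ is invariant under these rotations. Apply the transfer theorem [7, Thms. VI.2–VI.5] to $G''$. For $n\to\infty$ through multiples of $m$, there is $c>0$ such that
$$[t^n]G\sim c\,t_c^{-n}\times\begin{cases}n^{-2}(\ln n)^{-2}&\text{if }u<0,\\ n^{-2}&\text{if }u=0,\\ n^{-3/2}&\text{if }u>0.\end{cases}\tag{17}$$

**3. Removing the marked face.** When counting by faces, $[t^n]G=(n+2)f_{n+2}(u)$, and we are done, with $\rho_u=t_c$.

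Otherwise $\beta=1$. Let $\mathbb E_n$ be the expectation for the law proportional to $\mathrm f(M)W(M)$ on maps of size $n$. Then $f_n(u)=\mathbb E_n[1/\mathrm f]\cdot[t^n]G$.

For real $\xi$ near 1, let $t(\xi)$ be the root near $t_c$ of $\rho(t)=\xi t^\alpha$. It is analytic in $\xi$, and $\chi:=-t'(1)/t_c$ is positive because $\eta'(t_c)<0$. Fix $t_1<t_c$ close to $t_c$. By (16), $F_z$ converges near $(t_1^\alpha,t_1)$. It agrees there with $\Theta(\rho(s)-z,s)$, since it does so at admissible points.

Thus, for $\xi$ near 1, the series $F_z(\xi t^\alpha,t)$ converges beyond $t_1$ and continues analytically along $[t_1,t(\xi))$. By Pringsheim's theorem its radius is at least $t(\xi)$. With (17), this gives
$$\limsup_n\frac1n\ln\mathbb E_n[\xi^{\mathrm f}]\le\ln\frac{t_c}{t(\xi)}=\chi\ln\xi+O\big((\ln\xi)^2\big).$$
Apply Markov's inequality with $\xi$ slightly above 1, and then slightly below 1. For every $\epsilon>0$, the probability that $|\mathrm f/n-\chi|>\epsilon$ is exponentially small. Since $\mathrm f\ge1$, we get $\mathbb E_n[1/\mathrm f]\sim1/(\chi n)$. The theorem now follows from (17), again with $\rho_u=t_c$. ∎

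**Remark.** When counting by faces with $u<0$, the estimate (15) is an estimate of $F_{zzz}$. The constant in Theorem 1.1 is then
$$c_u=m\,\nu\,K\,\gamma\,\rho_u^2,\tag{18}$$
with $\gamma$ and $K$ given by (12) and (14).

## 8. Two worked examples

In both examples, $\psi=\theta/2$ is uniform on $[0,\pi/2]$.

### 8.1. Cubic maps

*Proof of Corollary 1.2.* Here $D(x)=x^2$, $s=1$, $m=\nu=1$, $p_c=\frac12$ and $b_c=\frac14$. Put $\lambda=\sqrt{b_c-a_c}$. At the critical point,
$$y_\theta=\tfrac14-\lambda^2\sin^2\psi,\qquad Y^{-1}(y_\theta)=\tfrac12-\lambda\sin\psi .$$
The equation $\langle U\rangle=0$ reads $2\mu\lambda^2+8|u|\lambda/\pi=1+|u|$, so
$$\frac{\pi(1+|u|)}{\lambda}=4|u|+\sqrt2\sqrt{\pi^2(1-u^2)+8u^2}.$$
We have $c_0=3/(4|u|)$ and $h'/Y'=c_0\mu+\frac34(1+2x)$. Hence
$$K=\frac{3(1+|u|)}{8|u|}-\frac\lambda\pi,\qquad\gamma=\frac{4\pi}{|u|\lambda}.$$
Substituting in (18) gives the stated constant. At $u=-1$ we find $\lambda=\pi/4$, $K\gamma=8$ and $\rho_{-1}=\frac12\langle YU\rangle=\pi^2/384$. ∎

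The constant agrees with the real-axis expansion in [6, Thm. 9.1.1].

### 8.2. Unrestricted maps at $u=-1$

Allow all degrees and count by edges. By duality, $f_n(-1)$ is the sum of $T_M(1,0)$ over maps with $n$ edges. It therefore counts maps equipped with an acyclic orientation whose only source is the root vertex.

With our convention $d_1=0$, we have $D(x)=x/(1-x)$ and $U(x)=x$. At the critical point $z=s=t_c$, and for some $\lambda>0$,
$$y_\theta=(1-\sqrt s)^2-4\sqrt s\,\lambda^2\sin^2\psi,\qquad Y^{-1}(y_\theta)=1-\sqrt s\,\Big(\lambda\sin\psi+\sqrt{1+\lambda^2\sin^2\psi}\Big)^2 .$$
The integrals in (5) are elementary, and the first two equations become
$$t_c^{-1/2}=\frac2\pi\Big(\lambda+(1+\lambda^2)\big(\tfrac\pi2+\arctan\lambda\big)\Big),$$
$$(\lambda^4-1)\big(\tfrac\pi2+\arctan\lambda\big)+\lambda^3+\lambda=\frac\pi2 .$$
The left-hand side of the last equation increases for $\lambda>0$, and its positive root is $\lambda\approx0.9665$. These oriented maps are thus asymptotically counted by $c\,t_c^{-n}n^{-3}(\ln n)^{-2}$, with $1/t_c\approx12.217$.

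## 9. Final comments

**The hypothesis on $D$.** It cannot simply be removed. Take Eulerian weights with $d_2=0$, $\delta<\infty$ and $D'(\delta)<1$. Count by faces, with $u=0$. The series $g(X)=X(X-y)$ then has a finite derivative at its radius of convergence. Since
$$(n+1)f_{n+1}(0)=\binom{2n}n\,[y^{2n}]g(X),$$
an estimate $f_n(0)\sim c\,\rho^{-n}n^{-3}$ would force this derivative to be infinite. The borderline case $D'(\delta)=1$ is not treated here.

**The conjecture on activities.** The thesis ends with a conjecture that is independent of the above [6, §16.3]. An *activity* assigns to each spanning tree $T$ of a graph a set $A(T)$ of edges. It is *strongly Tutte-descriptive* if the intervals $[T\setminus A(T),\,T\cup A(T)]$ partition the subsets of edges and the monomials $x^{|A(T)\cap T|}y^{|A(T)\setminus T|}$ sum to the Tutte polynomial. The conjecture states that every such activity is a $\Delta$-activity, that is, comes from a decision tree.

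This is false. Take a triangle with edges $1,2,3$, and add an edge $4$ parallel to $1$.

| $T$ | $A(T)$ | subsets in the interval | monomial |
|---|---|---|---|
| 23 | 23 | ∅, 2, 3, 23 | $x^2$ |
| 24 | 2 | 4, 24 | $x$ |
| 12 | 24 | 1, 12, 14, 124 | $xy$ |
| 13 | 2 | 13, 123 | $y$ |
| 34 | 12 | 34, 134, 234, 1234 | $y^2$ |

Each of the 16 subsets appears exactly once, and the monomials sum to the Tutte polynomial. Every edge is active for some tree. However, the graph has no loop and no isthmus, so the edge at the root of a decision tree is never $\Delta$-active. Hence $A$ is not a $\Delta$-activity.
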